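# Multidimensional continued fractions of dendric words and irrationality exponents of Arnoux–Rauzy numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b\ge2$ be an integer. An infinite word over $d$ letters defines a point of $\mathbf R^d$, whose $b$-ary digits record the positions of each letter. For Sturmian words, Bugeaud and Laurent found the continued fraction expansion of this point and its irrationality exponent. Our first result extends their work to every dendric word, in any dimension. At every scale, we give an explicit basis of $\mathbf Z^d$ which realizes all the successive minima up to a factor depending only on $d$. This yields exact formulae for the four classical exponents of approximation. Our second result concerns the real number whose digits form an Arnoux–Rauzy word: its irrationality exponent equals the Diophantine exponent of the word whenever the latter is at least $\min\{d,4\}$. No such threshold exists for general dendric words.

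## 1. Introduction

Let $b\ge2$ be an integer. For $0\le\theta,\rho<1$ with $\theta$ irrational, the Sturmian number of slope $\theta$ and intercept $\rho$ is
$$\xi_b(\theta,\rho)=(b-1)\sum_{n\ge1}\bigl(\lfloor n\theta+\rho\rfloor-\lfloor(n-1)\theta+\rho\rfloor\bigr)b^{-n}.$$
Böhmer [6] found its continued fraction expansion when $\rho=\theta$. Bugeaud and Laurent [10, Theorems 2.3 and 2.4] treated every intercept and computed the irrationality exponent $\mu$. They extended both results to values of Hecke–Mahler series in [11].

For an infinite word $\mathbf x=x_1x_2\ldots$, let $r(n)$ be the length of the shortest prefix containing two occurrences of some word of length $n$. The Diophantine exponent of $\mathbf x$ is
$$\operatorname{Dio}(\mathbf x)=1+\limsup_{n\to\infty}\frac{n}{r(n)-n}.$$
Bugeaud and Kim [9] proved that $\mu=\operatorname{Dio}$ for Sturmian numbers. The formula of [10] is thus an evaluation of $\operatorname{Dio}$ in terms of $\theta$ and $\rho$.

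Over larger alphabets, Sturmian words are generalized by the following classes [4].

**Definition 1.1.** The *extension graph* $E(w)$ of a factor $w$ of $\mathbf x$ is the bipartite graph whose left vertices are the letters $a$ such that $aw$ is a factor, whose right vertices are the letters $c$ such that $wc$ is a factor, and whose edges are the factors $awc$. The word $\mathbf x$ is *acyclic* if every $E(w)$ is a forest. It is *dendric* if it is uniformly recurrent and every $E(w)$ is a tree.

The dendric words over two letters are the Sturmian words. Arnoux–Rauzy words are dendric. So are the natural codings of regular interval exchanges, that is, of those whose interior separation points have infinite, disjoint orbits [4, 5].

Much less is known about rational approximation for these words. Tamura [20] gave explicit Jacobi–Perron expansions for vectors attached to a special family of substitutions. Peltomäki [18] studied $\operatorname{Dio}$ for regular episturmian words and deduced lower bounds for $\mu$. He also showed that $\mu>\operatorname{Dio}$ can occur over three letters.

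Our first main result, Theorem 2.1, provides a continued fraction for every acyclic word. It is read off a maximal spanning tree, and no numeration system is needed. Our second main result, Theorem 2.4, gives the exact irrationality exponent of a large class of Arnoux–Rauzy numbers.

## 2. Results

Let $A$ be an alphabet of $d\ge2$ letters, all occurring in $\mathbf x$, and let $(e_a)_{a\in A}$ be the canonical basis of $\mathbf Z^A$. Set
$$\Xi=(\xi_a)_{a\in A}=\sum_{n\ge1}b^{-n}e_{x_n},\qquad v_j=\sum_{n=1}^jb^{j-n}e_{x_n}\quad(j\ge0).$$
Write $\sigma(v)$ for the sum of the coordinates of $v$, so that $\sigma(\Xi)=1/(b-1)$. Rational approximation to $\Xi$ is governed by the successive minima $\Lambda_1(N)\le\dots\le\Lambda_d(N)$ of $\mathbf Z^A$ for the norms
$$\|v\|_N=\max\bigl\{b^{-N}|\sigma(v)|,\ |v-(b-1)\sigma(v)\Xi|_\infty\bigr\}.$$

Put $x_0=*$, a new symbol. A *link of order $N$* is a triple of integers $(i,j,m)$ such that
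$$0\le i<j,\quad 1\le m\le N-j+1,\quad x_i\ne x_j,\quad x_{i+h}=x_{j+h}\ \ (1\le h<m).$$
We view it as an edge of weight $m$ between $x_i$ and $x_j$, and we attach to it the vector $v_j-v_i$. These edges form a multigraph $G_N$ on $A\cup\{*\}$. We always take $N$ so large that every letter occurs in $x_1\ldots x_N$. Then $G_N$ is connected.

Choose a spanning tree of $G_N$ of maximal total weight. Let $m_1(N)\ge\dots\ge m_d(N)$ be the weights of its edges, and $u_1,\dots,u_d$ the attached vectors. Put
$$\Delta(N)=N-m_1(N)-\dots-m_d(N).$$

**Theorem 2.1.** *For any word $\mathbf x$, we have $\Delta(N)\ge0$, the vectors $u_k$ are linearly independent, $\|u_k\|_N\le2b^{-m_k(N)}$, and*
$$\frac{b^{-m_k(N)-\Delta(N)}}{2^{d-1}d!}\le\Lambda_k(N)\le2b^{-m_k(N)},\qquad1\le k\le d.$$
*The function $\Delta$ vanishes identically if and only if $\mathbf x$ is acyclic. In that case, $(u_1,\dots,u_d)$ is a basis of $\mathbf Z^A$, and the trees can be chosen so that the bases of orders $N$ and $N+1$ differ by at most one vector.*

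For a Sturmian word, this chain of bases is a possibly improper continued fraction expansion of $\xi_b(\theta,\rho)$, as is the expansion of [10] before its contraction.

Let $\lambda$ (resp. $\hat\lambda$) be the supremum of the $t$ such that the system
$$1\le q\le Q,\qquad \max_a\operatorname{dist}(q\xi_a,\mathbf Z)\le Q^{-t}$$
has an integer solution for arbitrarily large $Q$ (resp. for all large $Q$). Define $\omega$ and $\hat\omega$ likewise from the system $0<|z|_\infty\le Q$, $|z\cdot\Xi|\le Q^{-t}$, with $z\in\mathbf Z^A$. Let $R(n)$ be the length of the shortest prefix of $\mathbf x$ containing all its factors of length $n$.

**Theorem 2.2.** *If $\mathbf x$ is dendric, then, in every base $b$,*
$$1+\frac1\lambda=\liminf\frac{r(n)}n,\qquad1+\frac1{\hat\lambda}=\limsup\frac{r(n)}n,$$
$$1+\hat\omega=\liminf\frac{R(n)}n,\qquad1+\omega=\limsup\frac{R(n)}n.$$

For $d=2$ we have $\mu=1+\lambda=1+\omega$, and we recover the exponent found in [9, 10]. The theorem also applies to several Sturmian numbers at once. The linear independence of such families was studied in [16].

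**Corollary 2.3.** *Let $\rho_1,\dots,\rho_{d-1}\in[0,1)$ be distinct modulo $\mathbf Z+\mathbf Z\theta$. Cut $\mathbf R/\mathbf Z$ into $d$ arcs, closed on the left, at the points $-\rho_1-\theta,-\rho_1,\dots,-\rho_{d-1}$. Let $x_n$ be the arc containing $(n-1)\theta$. Then the four exponents of*
$$\bigl(1,\xi_b(\theta,\rho_1),\dots,\xi_b(\theta,\rho_{d-1})\bigr)$$
*are given by the formulae of Theorem 2.2.*

Assume now that $A\subset\{0,\dots,b-1\}$, and consider the single number $\xi=\sum x_nb^{-n}$.

Let $(y_k)_{k\ge1}$ be a sequence in which every letter of $A$ occurs infinitely often. Define
$$W_{0,a}=a,\qquad W_{k,y_k}=W_{k-1,y_k},\qquad W_{k,a}=W_{k-1,y_k}W_{k-1,a}\quad(a\ne y_k).$$
The limit $\mathbf c$ of the words $W_{k,y_{k+1}}$ is a *characteristic Arnoux–Rauzy word*. An *Arnoux–Rauzy word* is any word with the same factors as such a word $\mathbf c$.

**Theorem 2.4.** *For every Arnoux–Rauzy word $\mathbf x$, every base and every set of digits,*
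$$\operatorname{Dio}(\mathbf x)\le\mu(\xi)\le\max\Bigl\{\operatorname{Dio}(\mathbf x),\ \limsup\frac{r(n)}n\Bigr\},\qquad\limsup\frac{r(n)}n\le\min\{d,4\}.$$
*In particular, $\mu(\xi)=\operatorname{Dio}(\mathbf x)$ whenever $\operatorname{Dio}(\mathbf x)\ge\min\{d,4\}$.*

The last condition always holds for $d=2$. Böhmer's formula for the irrationality exponent extends as follows.

**Corollary 2.5.** *If $\mathbf x=\mathbf c$ and $y_k=y_{k+1}$ for infinitely many $k$, then*
$$\mu(\xi)=1+\frac1{d-1}\limsup_{k\to\infty}\frac{\sum_a|W_{k,a}|}{|W_{k,y_{k+1}}|}.$$

Theorem 2.4 does not extend to all dendric words, whatever threshold is used.

**Proposition 2.6.** *For every dendric word, $\operatorname{Dio}(\mathbf x)\le\mu(\xi)\le(d-1)\operatorname{Dio}(\mathbf x)$. For all integers $K\ge d\ge3$, there is a dendric word over the $d$ digits of base $d$ such that $\operatorname{Dio}(\mathbf x)\le K+3$ and $\mu(\xi)\ge(d-1)K$.*

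Thus the factor $d-1$ is optimal. We have not decided whether $\mu(\xi)=\max\{2,\operatorname{Dio}(\mathbf x)\}$ for all Arnoux–Rauzy words. For instance, Theorem 2.4 does not give the irrationality exponent of the Tribonacci number.

Theorems 2.1 and 2.2 are proved in Sections 3 and 4. Section 5 describes the first repetitions in an Arnoux–Rauzy word. In Section 6 we show that the corresponding fractions are almost in lowest terms, which is the main step towards Theorem 2.4. Section 7 contains the remaining proofs.

## 3. Spanning trees and successive minima

For Sturmian words, the equality $\Delta=0$ is a form of an identity of de Luca [13]. The induction in the next proof follows [4].

**Lemma 3.1.** *We have $\Delta(N)\ge0$, with equality for all $N$ if and only if $\mathbf x$ is acyclic.*

*Proof.* For $0\le n\le N$, define a bipartite graph $H_{N,n}$ as follows. Its left vertices are the elements of $A\cup\{*\}$. Its right vertices are the factors $w$ of length $n$ of $x_1\ldots x_N$; let $p_N(n)$ be their number. Its edges are the factors $aw$ of $x_0\ldots x_N$, so there are $p_N(n+1)+1$ of them.

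No right vertex is isolated. Two left vertices have a common neighbour exactly when they are joined by a link of weight $>n$. The edges of weight $>n$ in a maximal spanning tree form a spanning forest for these links. Hence $H_{N,n}$ has $d+1-\#\{k:m_k(N)>n\}$ components, and its first Betti number is
$$p_N(n+1)-p_N(n)+1-\#\{k:m_k(N)>n\}.$$
The sum of these numbers for $0\le n\le N$ is $\Delta(N)$. So $\Delta(N)\ge0$, with equality exactly when all the $H_{N,n}$ are forests.

Let $H_n$ be the union over $N$ of the $H_{N,n}$, with the vertex $*$, of degree one, removed. The graph $H_0$ is a star. We obtain $H_{n+1}$ from $H_n$ by replacing the star centred at each $w$ by $E(w)$, which has the same left vertices. A cycle in some $E(w)$ therefore gives $\Delta(N)>0$ for large $N$.

Conversely, suppose that every $E(w)$ is a forest. A cycle of $H_{n+1}$ then splits into at least two maximal arcs, each contained in one $E(w)$. Replacing each arc by the path of length two through $w$ gives a closed walk without backtracking in $H_n$. By induction, all the $H_n$ are forests. ∎

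*Proof of Theorem 2.1.* Let $u=v_j-v_i$ be attached to the link $(i,j,m)$. Then
$$(b-1)\sigma(u)=b^j-b^i,\qquad u-(b^j-b^i)\Xi=\sum_{h\ge m}b^{-h}(e_{x_{i+h}}-e_{x_{j+h}}).$$
Since $j\le N-m+1$, we get $\|u\|_N\le b^{1-m}/(b-1)\le2b^{-m}$.

The determinant $D(b)$ of $u_1,\dots,u_d$ is a polynomial in $b$ with integer coefficients. At $b=0$, the vector $u$ becomes $e_{x_j}-e_{x_i}$, where $e_*=0$. Thus $D(0)$ is the determinant of the reduced incidence matrix of a tree, and $D(0)=\pm1$. It follows that $D(b)\equiv\pm1\pmod b$. The $u_k$ are therefore independent, which gives the upper bounds for the minima.

The linear form $\sigma(v)$, together with any $d-1$ coordinates of $v-(b-1)\sigma(v)\Xi$, forms a coordinate system of determinant $\pm1$. Hence
$$|\det(w_1,\dots,w_d)|\le d!\,b^N\prod_k\|w_k\|_N\tag{3.1}$$
for all vectors $w_k$. This gives $\prod_k\Lambda_k(N)\ge b^{-N}/d!$. Dividing by $d-1$ of the upper bounds yields the lower bounds.

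Suppose that $\mathbf x$ is acyclic, so that $\Delta=0$ by Lemma 3.1. Then (3.1) gives $|D(b)|\le2^dd!$ for every $b\ge2$. So $D$ is constant, equal to $\pm1$. Finally, a maximal tree of $G_N$ has weight $N$, and is not maximal in $G_{N+1}$. The exchange of one edge therefore increases its weight, necessarily to the maximum $N+1$. ∎

## 4. The four exponents

*Proof of Theorem 2.2.* We first show that, for large $n$,
$$m_1(N)>n\iff r(n)\le N,\qquad m_d(N)>n\iff R(n+1)\le N.\tag{4.1}$$
Two occurrences of a word can be extended to the left until the preceding symbols differ. This gives the first equivalence.

The inequality $m_d(N)>n$ means that $H_{N,n}$ is connected. Since all the $E(w)$ are trees, the induction in Lemma 3.1 shows that $H_n$ is a tree. Thus $H_{N,n}$ is a tree for $N\ge N_1:=R(n+1)$.

The factor $aw$ of length $n+1$ ending at position $N_1$ occurs there for the first time. However, $wx_{N_1+1}$ occurs in $x_1\ldots x_{N_1}$, so $w$ occurs in $x_1\ldots x_{N_1-1}$. Hence $H_{N_1-1,n}$ is obtained from a tree by deleting one edge and no vertex. It is disconnected. As $m_d$ is nondecreasing, (4.1) follows.

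The inequality $\Lambda_1(N)\ll b^{-tN}$ amounts to a simultaneous approximation with denominator $\ll b^{(1-t)N}$ and error $\ll b^{-tN}$. The norm dual to $\|\cdot\|_N$ is equivalent, uniformly in $N$, to $\max\{|z|_\infty,b^N|z\cdot\Xi|\}$. By Mahler's duality theorem, its first minimum is $\asymp\Lambda_d(N)^{-1}$. As usual in the parametric geometry of numbers [19], Theorem 2.1 now gives
$$\frac\lambda{1+\lambda}=\limsup\frac{m_1(N)}N,\qquad\frac{\hat\lambda}{1+\hat\lambda}=\liminf\frac{m_1(N)}N,$$
$$\frac1{1+\omega}=\liminf\frac{m_d(N)}N,\qquad\frac1{1+\hat\omega}=\limsup\frac{m_d(N)}N.$$
We conclude by (4.1). ∎

Counting the edges of the tree $H_n$ shows that $\mathbf x$ has $(d-1)n+1$ factors of length $n$. Consequently,
$$r(n)\le dn+1.\tag{4.2}$$

## 5. Repetitions in an Arnoux–Rauzy word

Let $\mathbf x$ be an Arnoux–Rauzy word. Put
$$\ell_{k,a}=|W_{k,a}|,\qquad S_k=\frac1{d-1}\sum_a\ell_{k,a},\qquad n_{k,a}=S_k-\ell_{k,a}.$$
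Then $\sum_an_{k,a}=S_k$, $n_{0,a}=1/(d-1)$, and
$$n_{k,y_k}=S_{k-1},\qquad n_{k,a}=n_{k-1,a}\ \ (a\ne y_k),\qquad S_k=S_{k-1}+\ell_{k-1,y_k}\le2S_{k-1}.\tag{5.1}$$
In particular, every $n_{k,a}$ is positive and tends to infinity with $k$.

We use the following classical facts [3, 15].

- The word $\mathbf c$ is a concatenation of the $W_{k,a}$, beginning with $W_{k,y_{k+1}}$.
- The only factor of length $n$ having several left extensions is the prefix $w$ of length $n$ of $\mathbf c$.
- If $S_{k-1}<n+S_0\le S_k$, every occurrence of $w$ extends to an occurrence of the prefix of $\mathbf c$ of length $S_k-S_0$. The return words to $w$ are then the $W_{k,a}$.

A *run* is a block of equal consecutive letters in $(y_k)$. The argument for (b) below goes back to the proof of the rational independence of letter frequencies in [2].

**Lemma 5.1.** *(a) If the runs have unbounded length, then $\operatorname{Dio}(\mathbf x)=\infty$. Otherwise $\ell_{k,a}\asymp S_k$, and $S_k/S_{k-1}$ stays away from $1$.*

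*(b) For every nonzero $\gamma\in\mathbf Z^A$, we have $|\sum_a\gamma_a\ell_{k,a}|\to\infty$.*

*Proof.* (a) Suppose that $y_k\ne y_{k+1}=\dots=y_{k+K}$, and put $W=W_{k,y_{k+1}}$. Then $|W|\ge n_{k,y_k}\ge S_k/2$, and $\mathbf c$ is a concatenation of the words $W$ and $W^KW_{k,a}$. Thus $\mathbf x$ begins with $U_1U_2W^K$, where $U_1$ is a suffix of a power of $W$ and $|U_2|\le2|W|$.

If $|U_1|\ge\sqrt K|W|$, then $r(n)-n\le|W|$ for $n=|U_1|-|W|$. Otherwise, $r(n)-n\le(\sqrt K+3)|W|$ for $n=(K-1)|W|$. This proves the first assertion.

If the runs have length at most $K$, two of the numbers $n_{k,a}$ are at least $S_{k-K-1}$. So $\ell_{k,a}\ge2^{-K-1}S_k$ for all $a$, and we conclude by (5.1).

(b) The sum equals $m\cdot n_k$ for a fixed nonzero $m\in\mathbf Z^A$. With $y=y_k$, we have $m\cdot n_k=m'\cdot n_{k-1}$, where $m'_y=m_y$ and $m'_a=m_a+m_y$ for $a\ne y$. Up to a common translation of the entries, $m'$ is obtained from $m$ by replacing $m_y$ by $0$.

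As long as the entries take both signs, $0$ lies strictly between their extremes. Their diameter therefore decreases each time we go back through a block of $(y_k)$ containing every letter. After a bounded number of such blocks, we reach, at some index $k'$, a nonzero vector whose entries do not take both signs. Then $|m\cdot n_k|\ge\min_an_{k',a}$, and $k'$ tends to infinity with $k$. ∎

**Lemma 5.2.** *Let $S_{k-1}<n+S_0\le S_k$ and $j=r(n)-n$. Let $i<j$ satisfy $x_{i+1}\ldots x_{i+n}=x_{j+1}\ldots x_{j+n}$. Put $U=x_1\ldots x_i$ and $V=x_{i+1}\ldots x_j$.*

*If $i=0$, then $V$ is a conjugate of some $W_{k,a}$, and $j\le2(n+S_0)$.*

*If $i>0$, then $V=W_{k,a'}$ and $U$ is a suffix of $W_{k,a}$ for some $a\ne a'$, and $j\le3(n+S_0)$.*

*Proof.* The word $\mathbf x$ describes a path in its Rauzy graph of order $n$, whose vertices and edges are the factors of lengths $n$ and $n+1$. The vertices visited at times $0,\dots,j-1$ are distinct, and $V$ labels a simple cycle. The graph is strongly connected and only $w$ has several incoming edges, so the cycle passes through $w$. This settles the case $i=0$.

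If $i>0$, then $x_i\ne x_j$, so the vertex at time $i$ is $w$. Hence $V$ is a return word $W_{k,a'}$, and some return word is of the form $W_{k,a}=U'U$. These words end with $a'=x_j$ and $a=x_i$, respectively.

All paths starting from $w$ share their first $S_k-S_0-n$ edges, and the vertex at time $0$ is not on the cycle. So $|U'|>S_k-S_0-n$. This gives $j\le S_k+S_0+n\le3(n+S_0)$. ∎

## 6. Common divisors of numerators and denominators

We identify a finite word of digits with the integer it represents in base $b$. Since $W_{k,a}$ is a suffix of $W_{k+1,a}$, these integers have a limit $\kappa_a\in\mathbf Z_p$ for each prime $p$ dividing $b$.

**Proposition 6.1.** *Assume that the runs have bounded length.*

*(i) For every letter $a$, we have $\log\gcd(W_{k,a},b^{\ell_{k,a}}-1)=o(\ell_{k,a})$.*

*(ii) For every prime $p\mid b$, the limits $\kappa_a$ are distinct.*

Assertion (i) is analogous to the bound of Bugeaud, Corvaja and Zannier [8]. Matsuzawa [17] obtained bounds of this kind along generic orbits of rational maps. We do not know that our sequence is generic, so we work on its Zariski closure $Y$. A failure of (i) or (ii) forces a component of $Y$, or of its reduction, into a specific hyperplane. We then describe all the possible hyperplanes.

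We argue by contradiction. Fix a letter $o$ and a nonprincipal ultrafilter on the indices $k$, and put $L=\ell_{k,o}$. If (i) fails, we choose them so that
$$D_k:=\gcd(W_{k,o},b^L-1)\ge b^{\delta L}$$
along the ultrafilter, for some $\delta>0$. All estimates in $k$ are understood along the ultrafilter. Let ${}^*\mathbf Q$ be the field of sequences of rationals modulo the ultrafilter.

For $j\in\mathbf Z$, *level $j$* refers to the index $k-j$. Let $z_{j,a}\in{}^*\mathbf Q$ be the class of $(b^{\ell_{k-j,a}})_k$, and let $y(j)$ be the limit of $y_{k-j}$. Let $\ell(j,a)$, $n(j,a)$, $S(j)$ be the limits of $\ell_{k-j,a}/L$, $n_{k-j,a}/L$, $S_{k-j}/L$. By Lemma 5.1(a), we have $0<\ell(j,a)\asymp S(j)$. Moreover, $S(j)$ tends to $0$ as $j\to+\infty$, and to infinity as $j\to-\infty$.

The $z_{j,a}$, for $a\in A$, generate a group $\Gamma$ independent of $j$. By Lemma 5.1(b), any nonzero Laurent polynomial in them has one dominant monomial, at infinity as well as at each $p\mid b$. So they are algebraically independent. Put $\mathcal R=\mathbf Q[\Gamma]$, with fraction field $F$.

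Let $\nu:\Gamma\to\mathbf R$ be the homomorphism with $\nu(z_{j,a})=\ell(j,a)$. For nonzero $f\in\mathcal R$, let $\operatorname{ord}f$ and $\deg f$ be the least and greatest values of $\nu$ on its monomials. Then $\operatorname{ord}$ extends to a valuation of $F$, with completion $\hat F$, and
$$|f|_p=|b|_p^{(\operatorname{ord}f+o(1))L}\qquad(f\in F^\times,\ p\mid b).$$

Let $\mathcal L$ be the $d$-dimensional $F$-space of linear forms with bases $(X_{j,a})_{a\in A}$ related by
$$X_{j,y}=X_{j+1,y},\qquad X_{j,a}=z_{j+1,a}X_{j+1,y}+X_{j+1,a}\qquad(a\ne y=y(j)).\tag{6.1}$$
These changes of basis and their inverses have entries in $\mathcal R$ of order $\ge0$. Hence the ring $\mathcal R[X]$ does not depend on the level. Nor does the order of a form, defined as the least order of its coefficients.

The relations (6.1) are compatible with the linear map $\partial:\mathcal L\to F$ and the $F$-algebra homomorphism $\operatorname{ev}:F[X]\to{}^*\mathbf Q$ given by
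$$\partial X_{j,a}=z_{j,a}-1,\qquad\operatorname{ev}X_{j,a}=(W_{k-j,a})_k.$$
Every nonzero form $\psi$ over $F$ satisfies
$$|\operatorname{ev}\psi|_p\le|b|_p^{(\operatorname{ord}\psi+o(1))L}\qquad(p\mid b).\tag{6.2}$$
Let $I_e$ be the space of forms of degree $e$ in the kernel of $\operatorname{ev}$. The homogeneous prime ideal $I=\bigoplus I_e$ defines a projective variety $Y$ over $F$, of dimension $s\ge0$.

Put $\pi=z_{0,o}-1$. If (ii) fails, say $\kappa_a=\kappa_{a'}$ in $\mathbf Z_p$ with $a\ne a'$, put $g_j=X_{j,a}-X_{j,a'}$. By (6.1), $g_j$ has a limit $g\in\mathcal L\otimes\hat F$ as $j\to-\infty$. It satisfies
$$\partial g=0,\qquad\operatorname{ord}(g-g_j)>0\quad\text{for all }j.\tag{6.3}$$

**Lemma 6.2.** *(a) For fixed $e\ge1$ and every $j$, the space $I_e$ is spanned by forms whose coefficients at level $j$ lie in $\mathcal R$ and have order $\ge0$ and degree $O(S(j))$.*

*(b) If (i) fails, the zero set of $I\cap\mathcal R[X]$ over an algebraic closure of the fraction field of $\mathcal R/\pi$ meets the hyperplane $X_{0,o}=0$ in dimension at least $s$.*

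*(c) If (ii) fails, $g$ vanishes on a geometric component of $Y$.*

*Proof.* Let $M$ be the number of monomials of degree $e$, and $H$ the codimension of $I_e$. Let $\Omega(t,\rho)$ be the set of $\gamma\in\Gamma$ with $0\le\nu(\gamma)\le t$, in which the exponents of the $z_{0,a}$, $a\ne o$, lie in $[-\rho,\rho]$.

We have $\ell(0,o)=1$. Some $\ell(0,a)$ is irrational, because $\nu(\Gamma)$ is not discrete. By equidistribution, $\#\Omega(t,\rho)\sim t(2\rho)^{d-1}$ as $\rho\to\infty$. We count $\mathbf Q$-dimensions in units of $(2\rho)^{d-1}$, omitting terms that tend to $0$.

Let $\mathcal P$ be the $\mathbf Q$-space of forms of degree $e$ whose coefficients at level $j$ are supported on $\Omega(t,\rho)$. It has dimension $Mt$. An $F$-space of dimension $h$ meets $\mathcal P$ in dimension at most $ht$, since it projects injectively to $h$ suitable coordinates. For each $\psi\in\mathcal P$, the part prime to $b$ of the denominator of $\operatorname{ev}\psi$ is bounded, and
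$$|\operatorname{ev}\psi|\le b^{(t+eS(j)+o(1))L}.\tag{6.4}$$

Let $\mathcal N$ be an $\hat F$-space of forms of degree $e$, of codimension $h$. We claim that the requirement
$$\psi\in\mathcal N+\{\text{forms of order}>t'\}\tag{6.5}$$
imposes at most $ht'$ conditions on $\mathcal P$. Indeed, $\mathcal N$ is defined by $h$ equations whose coefficients have order $\ge0$ and whose matrix contains an identity matrix. It suffices that their values at $\psi$ have order $>t'$. Expand denominators in geometric series, and multiply by a common nonzero element of $\mathbf Q[\ker\nu]$. The coefficients become congruent to elements of $\mathcal R$ modulo order $>t'$. There remain at most $h\cdot\#\Omega(t',\rho+O(1))$ rational equations, as claimed.

(a) Take $\mathcal N=I_e\otimes\hat F$, $\eta=2eS(j)$, $t=2H\eta$ and $t'=t+\eta$. If $\psi\in\mathcal P$ satisfies (6.5), it differs from an element of $I_e$ by a form of order $>t'$. By (6.2), (6.4) and the product formula, $\operatorname{ev}\psi=0$. These $\psi$ thus lie in $I_e$, and they form a space of dimension at least
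$$Mt-Ht'>(M-H-1)t.$$
Hence they span $I_e$ over $F$.

(b) Let $\mathcal Q$ be the part of degree $e$ of $\mathcal R[X]/(I\cap\mathcal R[X],X_{0,o},\pi)$, and let $H'$ be its rank over $\mathcal R/\pi$. The image of $\mathcal P$ in $\mathcal Q$ has dimension at most $H'$. To see this, choose $H'$ independent images of monomials. Some nonzero $f\in\mathcal R/\pi$ multiplies all the other images into their span. The multiples of $f$ have codimension $O(\rho^{d-2})$ among the Laurent polynomials supported on $[-\rho,\rho]^{d-1}$, which gives the bound.

Take $0<t<\delta$, and $j$ such that $t+eS(j)<\delta$. If $\psi\in\mathcal P$ maps to $0$ in $\mathcal Q$, a fixed nonzero multiple of $\operatorname{ev}\psi$ lies in $D_k\mathbf Z[1/b]$. By (6.2), (6.4) and the product formula, $\psi\in I_e$. Therefore $Mt-H'\le(M-H)t$, that is, $H'\ge tH$. This holds for every $e$, and the comparison of Hilbert polynomials gives (b).

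(c) Let $\mathcal N$ be the part of degree $e$ of the ideal $(I,g)$ over $\hat F$, and let $H'$ be its codimension. Define $\mathcal P$ at level $0$. If $\psi\in\mathcal P$ satisfies (6.5), there are $\psi_0\in I_e$ and a form $\psi_1$ over $F$ such that $\psi-\psi_0-g_j\psi_1$ has order $>t'$ for all sufficiently negative $j$. Since $\kappa_a=\kappa_{a'}$,
$$|\operatorname{ev}g_j|_p\le|b|_p^{(\min\{\ell(j,a),\ell(j,a')\}+o(1))L}.$$
Taking $j$ sufficiently negative, we obtain $|\operatorname{ev}\psi|_p\le|b|_p^{(t'+o(1))L}$.

Write $|b|_p=b^{-\vartheta}$. If $\vartheta t'>t+eS(0)$, the product formula gives $\psi\in I_e$, whence $Ht\le H't'$. Letting $t\to\infty$, we get $H'\ge\vartheta H$ for every $e$. So $Y\cap\{g=0\}$ has dimension $s$. ∎

We now draw the consequences of (a). Let $B$ be the set of letters occurring infinitely often in $(y(j))_{j\ge0}$, and put $\beta=\#B-1$. Since the runs are bounded, $\beta\ge1$. Fix $j_0\ge0$ such that $y(j)\in B$ for $j\ge j_0$. For such $j$, (5.1) shows that $n(j,a)$ is positive for $a\in B$ and zero otherwise. Hence
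$$\ell(j,a)=S(j)\quad(a\notin B),\qquad\sum_{c\in B}\ell(j,c)=\beta S(j).\tag{6.6}$$
The descent in the proof of Lemma 5.1(b), applied to the positive vectors $(n(j,c))_{c\in B}$, shows that the $\ell(j_0,c)$, $c\in B$, are linearly independent over $\mathbf Q$.

Write $z_a=z_{j_0,a}$ and $X_a=X_{j_0,a}$. Choose compatible roots of the $z_c$, $c\in B$, in an algebraic closure $\bar F$. Put
$$\tau=\prod_{c\in B}z_c^{1/\beta},\qquad s_a=z_a/\tau\quad(a\notin B).$$
The $s_a$ are algebraically independent, and $s_a^\beta\in\ker\nu$. Let $K$ be the algebraic closure of the field they generate. For $n$ a multiple of $\beta$, the ring $\mathcal R_n=K[z_c^{\pm1/n}:c\in B]$ contains $\mathcal R$. Let $F_n$ be its fraction field. The functions $\operatorname{ord}$ and $\deg$ extend to $\mathcal R_n$, and vanish on $K^\times$.

The *width* of a nonzero tuple in $\mathcal R_n$ is its greatest degree minus its least order. The *height* of a projective point over $F_n$ is the width of a system of coprime coordinates. This is the Weil height attached to $\operatorname{ord}$, to $-\deg$, and to the valuations at the primes of $\mathcal R_n$, each weighted by its width. These valuations satisfy the product formula, so the height extends to $\bar F$ [7, Chapter 1]. Every prime has positive width, since distinct monomials of $\mathcal R_n$ have distinct degrees.

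Call a space of forms of a given degree over $\bar F$ *small* if the height of its Plücker coordinates at level $j$ tends to $0$ as $j\to+\infty$. The spaces $I_e$ are small, by Lemma 6.2(a). So are $\ker\partial$ and the span $\mathcal L_B$ of the $X_c$, $c\in B$.

By a *condition* on finitely many spaces of forms we mean a constructible condition, defined over $\mathbf Q$ and invariant under linear changes of variables. A *finite place* is a valuation of $\bar F$ above a prime of $\mathcal R_\beta$. The reduction of a space at a finite place does not depend on the level.

**Lemma 6.3.** *(a) Spaces determined up to finitely many choices by small spaces, through a condition, are small.*

*(b) Small spaces satisfy a condition if and only if their reductions at a given finite place do.*

*(c) Every small space is defined over some $F_n$.*

*Proof.* Normalize the Plücker vectors at level $j$ so that one coordinate is $1$.

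(a) By elimination, each new coordinate is a root of a nonzero polynomial of bounded degree. Its coefficients are values, at the given coordinates, of polynomials taken from a fixed finite list. Their heights tend to $0$, and so does that of the root.

(b) The value of a fixed polynomial at the coordinates lies in a fixed finite extension of $F_\beta$, and its height tends to $0$. In this extension, the nonzero elements which are not units at the given place have height bounded away from $0$. So, for large $j$, the value is zero or a unit. Apply this to the coordinates themselves and to the polynomials defining the condition.

(c) The conjugates of the space over $F_\beta$ are small. By (b), distinct conjugates have distinct reductions at every finite place. Each inertia group therefore fixes all of them. Their field of definition is thus unramified in codimension one over the torus $\operatorname{Spec}\mathcal R_\beta$. By purity of the branch locus [14, Exposé X], it defines an étale cover. Over an algebraically closed field of characteristic zero, every connected finite étale cover of a torus is dominated by a power map. ∎

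Let $\mathcal V=\mathcal L_B\cap\ker\partial$, a space of dimension $\beta$. For $\phi=\sum\phi_aX_a$, put $\operatorname{pr}\phi=(\phi_a)_{a\notin B}$. By (6.1), these coordinates are the same at all levels $j\ge j_0$.

**Lemma 6.4.** *Let $E\subset\ker\partial$ be a small space which does not contain $\mathcal V$. Then $E$ has a basis of forms $\phi$ of order $\ge0$, with coefficients in some $\mathcal R_n$, such that the vectors $\operatorname{pr}\phi$ lie in $K^{A\setminus B}$, are linearly independent, and satisfy*
$$\sum_{a\notin B}\phi_a(s_a-1)=0.\tag{6.7}$$
*In particular, $E=0$ if $B=A$.*

*Proof.* Let $\phi\in\bigwedge^h\ker\partial$ be nonzero, with coordinates in $\mathcal R_n$. Their least order $\alpha$ does not depend on the level. Let $\alpha_j$ be the greatest degree of the coordinates of $\phi$ with respect to the basis $X'_{j,a}=X_{j,a}/z_{j,a}$.

Put $y=y(j)$. The map $X\mapsto X-\partial(X)X'_{j+1,y}$ is the identity on $\ker\partial$, and it sends
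$$X'_{j,y}\mapsto z_{j+1,y}^{-1}X'_{j+1,y},\qquad X'_{j,a}\mapsto z_{j+1,y}^{-1}\bigl(X'_{j+1,a}+z_{j+1,a}^{-1}X'_{j+1,y}\bigr)\quad(a\ne y).$$
Apart from the scalar $z_{j+1,y}^{-1}$, this matrix and its inverse have entries of degree $\le0$. Hence
$$\alpha_j-\alpha_{j+1}=h\,\ell(j+1,y)=h\bigl(S(j)-S(j+1)\bigr).$$
If the width of $\phi$ at level $j$ tends to $0$, then $\alpha_j\to\alpha$, and therefore
$$\alpha_{j_0}-\alpha=hS(j_0).\tag{6.8}$$

The space $E\cap\mathcal V$ is small, of dimension $h<\beta$. Suppose that $h>0$, and take a Plücker vector with coprime coordinates in $\mathcal R_n$. Split it according to the classes of its monomials modulo the group generated by the $z_c$, $c\in B$. On $\mathcal L_B$, the map $\partial$ and the changes of basis for $j\ge j_0$ are defined over $\mathbf Z[z_c^{\pm1}]$, so they respect this splitting.

One nonzero part, divided by a monomial, is thus an element of $\bigwedge^h\mathcal V$ with coordinates in $K[z_c^{\pm1}]$ and with width tending to $0$. By (6.6) and (6.8),
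$$\frac h\beta\sum_{c\in B}\ell(j_0,c)\in\sum_{c\in B}\mathbf Z\,\ell(j_0,c).$$
This contradicts the linear independence of the $\ell(j_0,c)$. So $h=0$, and $\operatorname{pr}$ is injective on $E$.

The small space $E+\mathcal L_B$ has the same height at all levels $j\ge j_0$, namely that of $\operatorname{pr}E$. This height is zero, so $\operatorname{pr}E$ has a basis of vectors $u\in K^{A\setminus B}$.

For each $u$, the line $E\cap\operatorname{pr}^{-1}(\bar Fu)$ is small. Let $\phi$ be a generator with coprime coordinates in $\mathcal R_n$. Then $\operatorname{pr}\phi=fu$, where $f$ has width zero and is therefore a unit. We may assume that $f=1$. Then $\alpha\le0$, and $\alpha_{j_0}\ge S(j_0)$ by (6.6). So (6.8), with $h=1$, gives $\alpha=0$. Finally, setting all the $z_c^{1/n}$ equal to $1$ in the relation $\partial\phi=0$ gives (6.7). ∎

*Proof of Proposition 6.1.* The geometric components $Y_i$ of $Y$ have dimension $s$ and are conjugate over $F$. Fix $e$ so large that $Y$ and the $Y_i$ are cut out by forms of degree $e$. Let $J_i$ and $E_i$ be the spaces of all forms of degrees $e$ and $1$, respectively, which vanish on $Y_i$.

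Geometric irreducibility and dimension are constructible properties. So the following is a condition: the zero sets of the $J_i$ are the irreducible components of the zero set of $I_e$, they have dimension $s$, and $J_i$, $E_i$ consist of all the forms of degrees $e$, $1$ vanishing on them. By Lemma 6.3(a), the $J_i$ and the $E_i$ are small.

For distinct $c,c'\in B$, the form $(z_{c'}-1)X_c-(z_c-1)X_{c'}$ lies in $\mathcal V$. Its evaluation is the difference of the integers represented by $W_{k-j_0,c}W_{k-j_0,c'}$ and $W_{k-j_0,c'}W_{k-j_0,c}$, whose last digits differ. So it is not in $I$. Being defined over $F$, it vanishes on no $Y_i$. Thus Lemma 6.4 applies to each $E=E_i\cap\ker\partial$.

*Suppose that (i) fails.* Extend the $\pi$-adic valuation of $F$ to $\bar F$. Since $\pi$ has positive width, the extension is trivial on $K$, and it is a finite place. By Lemma 6.3(b), the condition above holds for the reductions. Lemma 6.2(b) then shows that $X_{0,o}$ belongs to the reduction of some $E_i$. As $\partial X_{0,o}=\pi$, it also belongs to the reduction of $\ker\partial$. By Lemma 6.3(b) again, it belongs to the reduction of $E$.

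Write $z_{0,o}=\prod z_a^{h_a}$ and $X_{0,o}=\sum f_aX_a$. By (6.1), $h_a\ge0$ and $f_a$ is a sum of $h_a$ monomials. The basis in Lemma 6.4 reduces to a basis, with independent projections. Hence $h:=\sum_{a\notin B}h_a$ is positive, and $\sum_{a\notin B}f_a(z_a-\tau)$ reduces to $0$. It follows that $\pi$ divides, in $\mathcal R$, the element
$$\Bigl(\sum_{a\notin B}f_az_a\Bigr)^\beta-\Bigl(\sum_{a\notin B}f_a\Bigr)^\beta\prod_{c\in B}z_c.$$
At the point where all the $z_a$ equal $1$, the differential of this element is
$$\beta h^{\beta-1}\sum_{a\notin B}h_a\,dz_a-h^\beta\sum_{c\in B}dz_c.$$
It has coefficients of both signs. So it is not a multiple of $d\pi=\sum_ah_a\,dz_a$, a contradiction.

*Suppose that (ii) fails.* Embed $\bar F$ in an algebraic closure of $\hat F$. The valuation induced on $\mathcal R_n$ is $\operatorname{ord}$. By Lemma 6.2(c) and (6.3), $g$ is a linear combination of the forms $\phi$ given by Lemma 6.4 for some $E$. Moreover, $g\equiv X_a-X_{a'}$ modulo positive order.

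If $a$ and $a'$ both lie in $B$, then $\operatorname{pr}g$ has positive order. So do the coefficients of the combination, and hence $g$ itself, which is false. Otherwise, (6.7) applied to $g$, modulo positive order, gives $s_a=1$, $s_{a'}=1$ or $s_a=s_{a'}$. This contradicts algebraic independence. ∎

## 7. Remaining proofs

*Proof of Theorem 2.4 and of the first assertion of Proposition 2.6.* We begin with a standard comparison of fractions, as in [1], for an arbitrary dendric word. Given $n$, define $i,j,U,V$ as in Lemma 5.2. Put $Q=b^j-b^i$ and $P=UV-U$, where $UV$ denotes the concatenation. Then $|Q\xi-P|\le b^{-n}$, which gives $\mu(\xi)\ge\operatorname{Dio}(\mathbf x)$. We may now assume that $\operatorname{Dio}(\mathbf x)$ is finite.

Let $u/q$ be a reduced fraction with $q$ large, and take $n$ with $b^{n-1}<2q\le b^n$. If $u/q\ne P/Q$, then $1\le q|Q\xi-P|+qQ|\xi-u/q|$, so
$$|\xi-u/q|\ge\frac1{2qQ}\ge b^{-r(n)}.\tag{7.1}$$

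Suppose that $u/q=P/Q$. Let $n'\ge n$ be the length of the longest common prefix of $x_{i+1}x_{i+2}\ldots$ and $x_{j+1}x_{j+2}\ldots$. The blocks of zeros in $\mathbf x$ have bounded length, so $|Q\xi-P|\gg b^{-n'}$. Since $r(n')-n'\le j$, we get
$$|\xi-u/q|\ge b^{-(\operatorname{Dio}(\mathbf x)+o(1))j}.\tag{7.2}$$
By (4.2), we have $j\le(d-1)n+1$ and $d\le(d-1)\operatorname{Dio}(\mathbf x)$. So (7.1) and (7.2) yield $\mu(\xi)\le(d-1)\operatorname{Dio}(\mathbf x)$.

Now let $\mathbf x$ be an Arnoux–Rauzy word. The bound for $\limsup r(n)/n$ follows from (4.2) and Lemma 5.2. As $\operatorname{Dio}(\mathbf x)$ is finite, the runs are bounded, by Lemma 5.1.

We have $\gcd(P,b^{j-i}-1)=\gcd(V,b^{|V|}-1)$, and this is unchanged when $V$ is replaced by a conjugate. By Lemma 5.2 and Proposition 6.1(i), it is $b^{o(j)}$.

If $i>0$, Lemma 5.2 also gives $P\equiv\kappa_{a'}-\kappa_a$ modulo $b^{\min\{i,|V|\}}\mathbf Z_p$, for each $p\mid b$. Since $|V|\to\infty$, Proposition 6.1(ii) shows that $\gcd(P,b^i)$ is bounded.

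Thus $q=b^{(1+o(1))j}$ when $u/q=P/Q$, and (7.2) becomes $|\xi-u/q|\ge q^{-\operatorname{Dio}(\mathbf x)-o(1)}$. Together with (7.1), this proves the theorem. ∎

*Proof of Corollary 2.5.* For $\mathbf x=\mathbf c$, we have $i=0$ and $j=\ell_{k,y_{k+1}}$ in Lemma 5.2. Hence
$$\limsup\frac{r(n)}n\le3,\qquad\operatorname{Dio}(\mathbf c)=1+\limsup\frac{S_k}{\ell_{k,y_{k+1}}}.$$
If $y_k=y_{k+1}$, then $S_k\ge2\ell_{k,y_{k+1}}$ by (5.1). So $\operatorname{Dio}(\mathbf c)\ge3$, and Theorem 2.4 applies. ∎

*End of the proof of Proposition 2.6.* Put $m=d-1$, $b=d$ and $\theta=[0;a_1,a_2,\ldots]=[0;m,mK,m,mK,\ldots]$, with convergents $p_k/q_k$. Let $\mathbf s$ be the Sturmian word given by $s_n=\lfloor(n+1)\theta\rfloor-\lfloor n\theta\rfloor$, and set
$$\xi=\frac1m\sum_{n\ge1}s_nb^{-n}.$$
By Böhmer's formula [10, Theorem 2.2], $\mu(\xi)=1+\limsup q_k/q_{k-1}\ge mK$.

In the long division by $m$, the remainder after $n-1$ digits is $\lfloor n\theta\rfloor\bmod m$. So the $n$-th digit $x_n$ of $\xi$ is the index, from $0$ to $m$, of the interval containing $n\theta\bmod m$ among
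$$[0,1),\ \dots,\ [m-2,m-1),\ [m-1,m-\theta),\ [m-\theta,m).$$
Thus $\mathbf x$ codes a regular interval exchange, and is dendric.

We use the following result [12]. If $W$ is primitive and $W^h$ is a factor of $\mathbf s$ with $h\ge3$, then, for some $k\ge0$, the word $W$ has length $q_k$ and contains $p_k$ ones, and $h\le a_{k+1}+2$.

The digits $x_n$ determine the remainders, whose successive differences determine $\mathbf s$. So an $h$-th power in $\mathbf x$, with $h\ge4$, gives a factor $W^{t(h-1)}$ of $\mathbf s$, where $W$ is primitive and the number of ones in $W^t$ is divisible by $m$. If $k$ is odd, then $p_k\equiv1\pmod m$, so $m\mid t$ and $h\le K+2$. If $k$ is even, then $h\le m+3\le K+2$. Hence $\mathbf x$ contains no $(K+3)$-th power, and $\operatorname{Dio}(\mathbf x)\le K+3$. ∎

*Proof of Corollary 2.3.* Opening the circle at $-\rho_1$, we see that $\mathbf x$ codes a regular interval exchange. It is therefore dendric.

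Put $\rho_0=\rho_1+\theta$ and $g_i(t)=\lfloor t+\rho_i\rfloor-\lfloor t+\rho_1\rfloor$, for $i=0,2,\dots,d-1$. These functions are constant on the arcs, and only $g_i$ jumps at $-\rho_i$. Together with the constant $1$, they form a basis of $\mathbf Q^A$. With $\zeta_i=\sum_{n\ge1}g_i((n-1)\theta)b^{-n}$, we have
$$\xi_b(\theta,\rho_1)=(b-1)\zeta_0,\qquad\xi_b(\theta,\rho_i)-\xi_b(\theta,\rho_1)=(b-1)^2\zeta_i\quad(i\ge2).$$
So the point under consideration is the image of $\Xi$ under an element of $\mathrm{GL}_d(\mathbf Q)$. Such a map preserves the four exponents. ∎
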